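# A convergent dynamical renormalization group for the spin-boson model across the localization transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a dynamical renormalization group with controlled errors for the quench dynamics of the Ohmic spin-boson model at zero temperature, small tunneling and ultrastrong coupling, $1/2<\alpha\le5/4$. The main idea is to open the closed time contour into a rectangle, on which an exact flow equation can be solved without truncation. We prove that the time-local relaxation rate is an explicit function of a running frequency and a running coupling, with real time as the scale and no adjustable parameter. The error bounds are uniform across the Kosterlitz-Thouless transition. They hold up to the Kondo time on the delocalized side and for all times otherwise. In the localized phase the polarization approaches its plateau as a power law with a renormalized exponent. At the transition it obeys $P(t)/P(\infty)-1\sim1/\ln t$ with coefficient exactly one.

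## I. INTRODUCTION

A quantum system that is suddenly coupled to a gapless environment probes ever lower frequencies as time goes on. This suggests describing its relaxation by a time-local equation whose parameters are renormalized at the scale $1/t$. The standard test of this idea is the spin-boson model [1,2], in which a two-level system (TLS) is coupled to an Ohmic bath:

$$H=-\frac{\Delta_0}{2}\sigma_x+\sum_k\omega_kb_k^\dagger b_k+\frac{\sigma_z}{2}\sum_kg_k(b_k+b_k^\dagger),\tag{1}$$

$$J(\omega)=\pi\sum_kg_k^2\,\delta(\omega-\omega_k)=2\pi\alpha\,\omega\,e^{-\omega/\omega_c}.\tag{2}$$

In equilibrium the model is a one-dimensional Coulomb gas. The scaling equations of Anderson, Yuval and Hamann [3] predict a localization transition near $\alpha=1$ [4] and logarithmic correlations at the critical point [5]. Rigorous work on the transition uses the positivity of the equivalent inverse-square Ising model [6], which is lost in real time.

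The quench dynamics has been studied with the non-interacting blip approximation (NIBA) [1], form factors [7], real-time and functional renormalization groups (RG) [8], and the numerical RG [9]. Shapourian [10] proposed a dynamical RG (DRG) in which the TLS frequency and decay rate flow with the cutoff $\Lambda=\eta/t$. That scheme has no error estimate, needs a fitted $\eta$, and fails for $\alpha>1/2$. Its extension to this ultrastrong regime was left open.

The closest results near the transition are those of Hackl *et al.* [11]. From truncated flow equations and numerics for the weakly coupled ferromagnetic Kondo model, they found relaxation to a plateau, logarithmic in the isotropic case and algebraic otherwise. To our knowledge, none of these approaches bounds the neglected terms. At the transition this is a real issue, because already the second order in $\Delta_0$ grows like $\ln t$.

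In this paper we derive a DRG for the ultrastrong regime and bound its error for the exact dynamics of Eq. (1). Section II gives the result and the method, and Sec. III discusses its limits. The proof is in Appendices A–C.

## II. METHOD AND RESULTS

We prepare the TLS with $\sigma_z=1$ and the bath in the ground state of $\sum_k\omega_kb_k^\dagger b_k+\frac\mu2\sum_kg_k(b_k+b_k^\dagger)$, where $0\le\mu\le1$. The factorized state of Ref. [10] is $\mu=0$ and the relaxed bath of Ref. [1] is $\mu=1$. Let $P(t)=\langle\sigma_z(t)\rangle$, and define the exact time-local rate by

$$\partial_tP=-\gamma(t)P .$$

The Heisenberg equation then gives $\langle\sigma_y\rangle=\gamma P/\Delta_0$.

**Theorem.** *Fix $\alpha_1\in(1/2,1)$. There are constants $y_*,\delta_0>0$, and for every sufficiently small $y_0=\Delta_0/\omega_c$ a coupling $\alpha_c=1+y_0+O(y_0^2)$, such that the following holds for $\alpha_1\le\alpha\le5/4$ and all $\mu$.*

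*On an interval $t_0\le t<t_K$, with $t_0=1/(\delta_0\omega_c)$, there are running parameters $\Delta(t)$ and $\tilde\alpha(t)$ with $0<Y\equiv t\Delta(t)\le y_*$. They start from $\Delta(t_0)=\Delta_0\delta_0^{\alpha}[1+O(y_0)]$ and $\tilde\alpha(t_0)=\alpha+O(y_0^2)$, and obey*

$$\frac{d\ln\Delta}{d\ln t}=-\tilde\alpha+O\Big(Y^2+\frac{Y}{\omega_ct}\Big),\qquad
\frac{d\tilde\alpha}{d\ln t}=-Y^2\Big[1+O\Big(Y+\frac1{\omega_ct}\Big)\Big].\tag{3}$$

*On this interval $P>0$ and*

$$\gamma(t)=\frac{\cos\pi\tilde\alpha(t)}{1-2\tilde\alpha(t)}\;t\,\Delta(t)^2\,\Big[1+O\big(Y+(\omega_ct)^{-1/3}\big)\Big].\tag{4}$$

*(i) If $\alpha<\alpha_c$, then $t_K$ is finite and $Y(t_K)=y_*$.*

*(ii) If $\alpha\ge\alpha_c$, then $t_K=\infty$. There is a continuous, strictly increasing exponent $\kappa(\alpha)$, with $\kappa(\alpha_c)=0$, such that*

$$\alpha-1=\sqrt{\kappa^2+y_0^2}+O(y_0^2),\qquad P(\infty)=1-(\alpha-1-\kappa)+O(y_0^2).\tag{5}$$

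*With $\ell=\ln\omega_ct$ and $\bar Y=y_0\big/\big[\cosh\kappa\ell+\sqrt{\kappa^2+y_0^2}\;\kappa^{-1}\sinh\kappa\ell\big]$,*

$$\ln\frac{P(t)}{P(\infty)}=\frac{\cos\pi\kappa}{1+2\kappa}\Big(\sqrt{\kappa^2+\bar Y^2}-\kappa\Big)\Big[1+O\big(y_0+(\omega_ct)^{-1/3}\big)\Big].\tag{6}$$

*All constants so far depend only on $\alpha_1$. For $t\to\infty$ at fixed parameters,*

$$\frac{P(t)}{P(\infty)}-1=\begin{cases}\ell^{-1}+O(\ell^{-2}\ln\ell),&\alpha=\alpha_c,\\[3pt]
B\,(\omega_ct)^{-2\kappa}[1+o(1)]\ \text{ with } B>0,&\alpha>\alpha_c.\end{cases}\tag{7}$$

The theorem characterizes $\alpha_c$ by the dynamics alone. For $\alpha\ge\alpha_c$, the product $t\gamma(t)$ is $O(y_0^2)$ forever. For every $\alpha<\alpha_c$, however close, it grows to a value of order $y_*^2$, which does not depend on $y_0$. We call the time $t_K$ at which this happens the Kondo time.

The derivation has three steps.

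First, we open the two branches of the time contour into a rectangle in the complex plane. On the original contour an RG generates constant decay rates, which are relevant couplings and must cancel exactly at zero temperature. On the rectangle the only such term is a ground-state energy, which drops out of $P$.

Second, we group spin flips that are closer than a scale $a$ into clusters. Their weights obey an exact quadratic flow equation, which is a version of Polchinski's equation [12] for the Anderson-Yuval gas. Its irrelevant part contracts in a suitable norm. As in Falco's work on the two-dimensional Coulomb gas [13], we expand around the renormalized coupling and tune counterterms.

Third, we follow the clusters that contain corners of the rectangle. They depend on the early part of the flow mainly through factors that are independent of $t$, and these cancel in $\gamma$. The rate is then fixed by the couplings at $a=t$.

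A few remarks are in order. The first of Eqs. (3) corresponds to the high-frequency flow of Ref. [10]. The coupling does not flow there or in NIBA. Its flow shifts the transition from $1$ to $\alpha_c$ and changes the exponent from $2\alpha-2$ to $2\kappa$. The usual form $d\tilde\alpha/d\ln t=-\tilde\alpha Y^2$ differs from ours by an $O(Y^2)$ redefinition of $\tilde\alpha$. The prefactor in Eq. (4) replaces the fitted parameter $\eta$.

For $\kappa\ll1$, Eqs. (5)–(7) give the behavior predicted in Ref. [11]. Here it is proved for the exact dynamics, together with the crossover between the two laws and their extension to finite $\kappa$. The coefficient of $1/\ln t$ in Eq. (7) has no correction at any order in $y_0$ and does not depend on the preparation.

## III. DISCUSSION

We have shown that real time can serve as the scaling parameter of a convergent RG for the spin-boson model. The resulting time-local equation describes the critical point and the adjacent localized phase at all times, and the delocalized side until the running tunneling reaches a fixed size.

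The result has definite limits. It requires small $\Delta_0/\omega_c$, and we have not evaluated the constants. It does not cover $t>t_K$, the range $\alpha\le1/2$, or $\langle\sigma_x\rangle$. The bound $\alpha\le5/4$ ensures that irrelevant terms decay faster than $Y^3$.

The method uses neither positivity nor integrability. Its main inputs are the analyticity of the bath correlation function and the boundedness of the impurity variable. It may therefore extend to a biased TLS and to impurities with more levels.

## APPENDIX A: DERIVATION OF THE EXACT FLOW EQUATIONS

### 1. The contour

Put $\epsilon=1/\omega_c$. Conjugation by $\sigma_z$ reverses $\Delta_0$, so $P(t)=\langle e^{iH(\Delta_0)t}e^{-iH(-\Delta_0)t}\rangle$. The standard expansion in $\Delta_0$ [1,2] gives $P=Z^-/Z^+$, where

$$Z^\pm=\sum_{\sigma=\pm1}\sum_{n\ {\rm even}}\int\prod_{i=1}^n\frac{\Delta_i\,d\tau_i}{2}\prod_{0\le i<j\le n+1}\Big(1+\frac{\tau_j-\tau_i}{\epsilon}\Big)^{2\alpha q_iq_j}.\tag{A1}$$

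The $\tau_i$ are ordered along a contour from $0$ to $it$ and back. We have $\Delta_i=\pm\Delta_0$ on the forward branch and $\Delta_i=\Delta_0$ on the backward branch. The flips have charges $q_i=(-1)^i\sigma$, and the two ends carry $q_0=-q_{n+1}=(1-\mu)\sigma/2$. The series is analytic for ${\rm Re}\,t>0$.

Move the forward branch horizontally to the left and the backward branch to the right, keeping their ends fixed. If $i<j$ and $\tau_j-\tau_i$ is real, it is nonnegative. The integrand therefore stays holomorphic, and by Stokes' theorem the ordered integrals do not change. We use the rectangle with diagonal $[0,it]$ whose sides have directions $e^{i\theta}$, with $\theta=3\pi/4,\pi/4,-\pi/4,-3\pi/4$.

Let $s$ be the arclength in units of a scale $a\ge100\epsilon$, and let $K(s,s')={\rm Log}[(\epsilon+\tau'-\tau)/a]$ for $s<s'$. The gas is neutral, so adding $g(s)+g(s')$ to $K$ only multiplies each charge by a known factor. We use this freedom in two ways.

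* On one side of the rectangle, a constant $g$ brings $K$ to the form ${\rm Log}(\delta+s'-s)$, with $\delta=\epsilon e^{-i\theta}/a$.
* For a cluster that straddles $\tau=0$, we take $g=i\pi$ on the part that precedes this corner. The kernel becomes a continuous branch of $\log[(\epsilon+\hat\tau'-\hat\tau)/a]$, where $\hat\tau=\tau$ before the corner and $\hat\tau=\tau-2\epsilon$ after it. We fill this jump with a segment of length $2\epsilon$ that carries no flips.

For points at distance $d\ge1/3$ along the closed curve, the kernel is then continuous along any cluster, and piecewise

$$K=\ln d+O(1),\qquad|\partial_s^i\partial_{s'}^jK|\le Cd^{-i-j}\quad(1\le i+j\le4).\tag{A2}$$

### 2. Rods and vertices

A *rod* consists of an interval $[s_-,s_+]$ of length $L$, end spins $\sigma_\pm$, integers $j_\pm\in\{0,1,2\}$, and a source

$$\rho(\varphi)=\tfrac12\sigma_+\varphi(s_+)-\tfrac12\sigma_-\varphi(s_-)-\int\varphi'\,dh_1+\int\varphi''\,dh_2 .$$

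The complex measures $h_1,h_2$ live on the rod and satisfy

$$|h_1|(X)+|h_2|(X)\le2|X|+1\quad\text{for every interval }X.\tag{A3}$$

The charge is $q=(\sigma_+-\sigma_-)/2$. A piece of spin path has $dh_1=\sigma\,ds/2$ and $h_2=0$, so that $\rho(\varphi)=\sum_iq_i\varphi(s_i)$.

A rod acts on a test pair $(f,\varphi)$ as $\partial_-^{j_-}\partial_+^{j_+}f_{\sigma_-\sigma_+}(s_-,s_+)\,e^{\rho(\varphi)}$. Here $f$ is smooth with compact support, and $\varphi$ is complex, continuous, and smooth on each straight piece.

A *vertex* is a functional defined by a complex measure on rods that is symmetric under $(\sigma_\pm,\rho)\to(-\sigma_\pm,-\rho)$. Bulk vertices live on a line and are integrated over translations. Corner vertices consist of rods that contain given consecutive corners. By Cauchy's formula, derivatives with respect to the source are also vertices.

Fix a reference coupling $\alpha_*=1+\kappa$, with $\kappa_1\le\kappa\le0.3$ and $-1/2<\kappa_1<\alpha_1-1$. To join two rods with matching spins across a gap $u$, we fill the gap with $dh_1=\sigma\,ds/2$ and multiply by $e^{I(\rho,\rho')}$, where $I=2\alpha_*(\rho\otimes\rho')K$. We also multiply by a gap weight, on which the inner derivatives act.

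Let $\chi$ increase smoothly from $0$ at $u\le1$ to $1$ at $u\ge2$. We write $V\circ V'$ for the product with gap weight $c(u)=u\chi'(u)$. Since $c=0$ for $u\le1$, this product preserves (A3). It depends only on the two functionals, because with one rod fixed everything else is a test pair for the other.

### 3. Counterterms and flow

We need four bulk vertices of zero length:

* the flip $\mathsf F=e^{q\varphi}$;
* the dipole $\mathsf D=-\sigma\varphi'/4\alpha_*$;
* the source-free rod $\mathsf E$ with $j_\pm=0$;
* the source-free rod $\mathsf G$ with $j_+=1$. By translation invariance, $\mathsf G$ is also minus the rod with $j_-=1$.

At the scale $a_0=\epsilon/\delta_0=t_0$, insert on the sides any number of bare vertices

$$v=\tfrac12y_be^{-i\kappa\theta}\,\mathsf F+x_b\mathsf D+\zeta_b\mathsf G+\xi_be^{i\theta}\,\mathsf E$$

with unit gap weights. The insertions of $\mathsf E$ give a constant. Those of $\mathsf G$ convolve a gap weight with $-\delta'(u)$, so together they multiply each gap by $(1+\zeta_b)^{-1}$.

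By Wick's theorem the dipoles add the source $\frac12(1-m)\int\sigma\,d\varphi$, where $m=1+x_b/[2\alpha_*(1+\zeta_b)]$. The contact term is independent of the spin path because $\sigma^2=1$. Integration by parts shows that every flip charge is multiplied by $m$. We give the added segment the measure $dh_1=m\mu\sigma\,ds/2$, which makes the end charges $\pm mq_0$. Up to a factor common to $Z^\pm$, we recover (A1) with

$$\alpha=\alpha_*m^2,\qquad y_b=(1+\zeta_b)\,y_0\delta_0^\kappa.\tag{A4}$$

Now give every gap the weight $1-\chi(u/a)$. Let $V$ be the sum over clusters on a line, $U_I$ the sum over clusters containing the consecutive corners $I$, and $Z_a$ the sum over closed configurations. One-corner sums are taken on an infinite wedge. At fixed $\epsilon$ and $|\zeta_b|<1/2$, these sums converge on each test pair, as the Dyson series does.

With $l=\ln(a/a_0)$, differentiating one gap weight at a time gives, in fixed units,

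$$\partial_lV=V\circ V,\tag{A5}$$

$$\partial_lU_I=V\circ U_I+U_I\circ V+\sum_{I=I'I''}U_{I'}\circ U_{I''},\qquad\partial_lZ_a=\sum_{|I|=4}{\rm Tr}\,U_I.\tag{A6}$$

Here Tr closes the remaining gap with weight $c$. Once $a$ exceeds the side lengths, $Z_a$ is the full sum.

For $|I|\ge2$ we discard rods that come within $a$ of another corner or of their own other end. All later gap weights vanish on them. Also, $V$ in units of $a$ depends on $a$ and $\theta$ only through $\delta=\delta_0e^{-l-i\theta}$.

### 4. Estimates

Attach to each rod the charges $\sigma_-/2$ at $s_--\frac13$ and $-\sigma_+/2$ at $s_++\frac13$. This turns $\rho$ into a neutral source $\hat\rho$. Let $N$ be the interaction of these two charges with $\rho$ and with each other, evaluated at $\delta=0$ for bulk rods. By (A2) and (A3), $|N|\le C\ln(2+L)$.

Give the rod the weight

$$\varpi=e^L(2+L)^p|e^N|,$$

with $p$ a large constant. The norm of a vertex is the infimum of the $\varpi$-weighted total variation over its representing measures. For families depending on $l$ we use measurable families of measures. These are quotient norms, so the spaces are complete.

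Let $S_b$ be the change of units $a\to ba$. It divides lengths by $b$ and multiplies the coefficient of a rod by $b^{-\alpha_*q^2-j_--j_+}$, with one more factor $b$ for bulk vertices. It preserves (A3). Put $\nu=\min(1,\alpha_*)$.

**Lemma 1.**

*(a) $\|V\circ V'\|\le C\|V\|\|V'\|$ for all vertices. The bulk product is analytic in $\delta$ and differs from its value at $\delta=0$ by $O(|\delta|)$.*

*(b) There is a bounded projection $\Pi$ onto the span of $\mathsf F,\mathsf D,\mathsf G,\mathsf E$, on which $S_b$ has eigenvalues $b^{-\kappa},1,1,b$, such that $\|S_b(1-\Pi)\|\le Cb^{-\nu}$ for $b\ge1$.*

*(c) For a one-corner vertex, let $z(U)$ be the value of its neutral part at $f=1$, $\varphi=0$, for either spin. If $z(U)=0$, then $\|S_bU\|\le Cb^{-\nu}\|U\|$. The same bound holds for $|I|\ge2$ while $ba\le t$. Moreover $|{\rm Tr}\,U|\le C(a/t)\|U\|$.*

*(d) At $a=a_0$, all these quantities are bounded and analytic in small bare parameters, with $V=v+O(v^2)$, $z(U_j)=1+O(v)$ and $Z_{a_0}=O(a_0/t)$. For $V$ this holds analytically in $\delta$ for $|\theta|\le4\pi/5$.*

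*Only the constants in (d) depend on $\delta_0$.*

*Proof.* (a) Let $d_1,d_2$ be the two auxiliary charges inside the gap. Expanding the definitions gives

$$I(\rho_1,\rho_2)+N_{12}-N_1-N_2=I(\hat\rho_1,\hat\rho_2)-I(\hat\rho_1+\hat\rho_2-d_1-d_2,\;d_1+d_2)-I(d_1,d_2).$$

The pair $d_1+d_2$ is neutral, so its potential decays as $1/d$ and the last two terms are $O(1)$. The first term involves at least one derivative of $K$ in each argument. By (A2) and (A3) it is at most $C\ln(2+\min L_i)$, which the factors $(2+L_i)^p$ absorb if $p\ge C$. The same estimates applied to ${\rm Log}(1+\delta/d)$ show that $I$ and $N$ change by $O(|\delta|)$, uniformly in the rods.

(b) For $b\le2$, rescaling changes $N$ by $O(1)$, again because a neutral pair has a bounded effect. For $2\le b\le C(2+L)^2$, the gain from $e^L\to e^{L/b}$ exceeds all powers of $b$ and $2+L$.

For larger $b$, put $\varrho=(2+L)/b$ and write the rescaled source as $q\varphi(s_-)+\rho_1(\varphi)$. The measures in $\rho_1$ have mass $O(\varrho)$. Taylor's formula gives $\rho_1={\rm const}\cdot\varphi'(s_-)+\rho_2$, where $\rho_2$ has only an $h_2$ part, of mass $O(\varrho^2)$.

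We may multiply $\rho_i$ by complex numbers of modulus up to ${\rm const}\cdot\varrho^{-i}$ without violating (A3). Cauchy's formula therefore gives, in norm,

$$e^\rho=e^{q\varphi(s_-)}+O(\varrho)\quad(q\ne0),\qquad e^\rho=1+{\rm const}\cdot\varphi'(s_-)+O(\varrho^2)\quad(q=0).$$

In the main terms, expand $f$ in $s_+$ about $s_-$ to the same order, counting $b^{-1}$ for each derivative already present. The integral remainders are rods with $j_\pm\le2$. The retained terms are multiples of $\mathsf F,\mathsf D,\mathsf G,\mathsf E$ and define $\Pi$. The remainders are $O(b^{-\alpha_*})$ and $O(b^{-1})$, times powers of $2+L$ that $\varpi$ absorbs. The coefficients are fixed by the large-$b$ expansion, so they do not depend on the representing measure.

(c) A charged one-corner rod gains $b^{-\alpha_*}$ directly. A neutral one is expanded about the corner as in (b), to zeroth order, which leaves $z(U)$ times a source-free point rod and a remainder $O(b^{-1})$. The sides have length at least $t/2$, so rods with two corners have $L\ge t/2a\ge b/2$. The factor $e^L$ then gives the last two bounds.

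(d) A cluster of $n$ bare vertices has $L\le2n+C$. A run of $k$ insertions of $\mathsf G$ between other vertices gives a gap weight bounded by $2^k$. At an end of the cluster it gives a measure of mass at most $2^k$ and at most one derivative.

Divide the contour into unit cells, holding $n_i$ of the remaining vertices. Write each dipole as a Cauchy integral of radius $1/4n_i$. Then (A3) holds, and the ordered volume $\prod1/n_i!$ compensates the cost $\prod(4n_i)^{n_i}$ up to $C^n$.

Apart from diagonal terms of size $O(n)$, the total interaction is a quadratic form in $h_1$ and the end charges. At fixed $\delta_0$ we have $|\partial_s\partial_{s'}K|\le C(1+d)^{-2}$ plus a bounded contact term, so this form is $O(n+1)$. The $n$th term thus has norm at most $C(C|v|)^n$. A closed configuration needs $n\ge t/a_0-C$. ∎

In units of $a$, Eq. (A5) becomes

$$V(l)=S_{e^l}V(0)+\int_0^lS_{e^{l-l'}}\big[V(l')\circ V(l')\big]\,dl'.\tag{A7}$$

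Any solution of finite norm equals the exact cluster sum. Indeed, a product is longer than either factor by at least $a_0$, so (A5) determines $V$ by induction on the length. The same holds for (A6).

## APPENDIX B: SOLUTION OF THE FLOW EQUATIONS

### 1. Quadratic terms

Write $V=\frac y2\mathsf F+\tilde x\mathsf D+\zeta\mathsf G+\xi\mathsf E+W$ with $\Pi W=0$. At $\delta=0$ the products of the first three vertices contribute to $y,\tilde x,\zeta$ as follows.

* Two flips at distance $u$ have weight $u^{-2\alpha_*}$ and source $\sigma u\varphi'+\dots$. They contribute $-c_0y^2$ to $\partial_l\tilde x$, with $c_0=\alpha_*\int\chi'(u)u^{-2\kappa}du$.
* A dipole on either side of a flip has contraction $-1/2u$. Since $\int c(u)\,du/u=1$, the two orders contribute $-\tilde xy$ to $\partial_ly$.
* Two dipoles give no term linear in $\varphi$, so they do not contribute to $\tilde x$.
* In a product with $\mathsf G$, its derivative can be placed on the outer end. Such products have no $y$, $\tilde x$ or $\zeta$ component.

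Set $x=\tilde x+(1-c_0)y^2/2\kappa$, which is regular at $\kappa=0$. Lemma 1 gives

$$\dot y=-(\kappa+x)y+r_1,\quad\dot x=-y^2+r_2,\quad\dot\zeta=c_1y^2+c_2x^2+r_3,\quad\dot\xi=\xi+r_4,\tag{B1}$$

$$|r_{1,2,3}|\le C\|V\|\big(|\delta|\|V\|+\|V\|^2+|\xi|+\|W\|\big),\qquad|r_4|\le C\|V\|^2.\tag{B2}$$

The $r_i$ are polynomials in $V$ and obey the corresponding Lipschitz bounds.

Take $\theta=0$, where all couplings are real. By Lemma 1(d) and the inverse function theorem, the counterterms let us prescribe $x,\zeta,\xi$ at $l=0$. Up to analytic terms of second order in these values and $y_0$, Eq. (A4) gives

$$y(0)=y_0\delta_0^\kappa,\qquad W(0)=0,\qquad\alpha=1+\kappa+x(0).\tag{B3}$$

We seek trajectories with

$$0<y\le y_*,\qquad|x|+|\zeta|\le Cy,\qquad|\xi|+\|W\|\le Cy^2.\tag{B4}$$

We impose $x=\zeta=0$ and $\xi=\lambda My^2$ at a point $l_0$, where $|\lambda|\le1$ and $M$ is a large constant. Three families are needed:

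* (I) $0\le\kappa\le0.3$ and $l_0=\infty$;
* (II) $\kappa=0$ and $0\le l_0<\infty$;
* (III) $\kappa_1\le\kappa<0$ and $l_0=0$.

### 2. The interval $l\le l_0$

Let $\bar y,\bar x$ solve the first two equations in (B1) without remainders, with $\bar y(0)=y_0\delta_0^\kappa$ and $\bar x(l_0)=0$. The quantity $(\kappa+\bar x)^2-\bar y^2$ is conserved. Hence $\bar x=\int_l^{l_0}\bar y^2\le\bar y$, the function $\bar y$ decreases at a logarithmic rate below $0.31$, and the explicit solutions obey $\bar y\le C/l$.

Put $y=\bar ye^w$ and $\beta=w(0)+\int_0^lr_1/y$. Then $w-\beta$ vanishes at $0$, has zero slope at $l_0$, and satisfies

$$(-\partial_l^2+2\bar y^2)(w-\beta)=r_2-\bar y^2(e^{2w}-1-2w)-2\bar y^2\beta.\tag{B5}$$

By the maximum principle, the Green function of this operator lies between $0$ and $\min(l,l')$, and it maps $2\bar y^2$ to a function bounded by $1$.

Define an iteration that takes $w$ from (B5), integrates $x,\zeta,\xi$ backward from $l_0$, and takes $W$ from (A7). Consider the set

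$$|w|\le K_4y_0,\quad|x|\le K_1\bar y,\quad|\zeta|\le K_2\bar y,\quad|\xi|+\|W\|\le K_3\bar y^2 .$$

On this set $r_{1,2,3}=O(\bar y^3+e^{-l}\bar y^2)$ and $\beta=O(y_0)$. The kernels for $\xi$ and $W$ are bounded by $Ce^{-|l-l'|}$, so they map $\bar y^2$ to $O(\bar y^2)$. Choosing $K_1,\dots,K_4$ in this order, and then $y_0$ small, makes the set invariant.

In the variables $(w,x/\bar y,\zeta/\bar y,\xi/\bar y^2,W/\bar y^2)$, the same bounds show that the Lipschitz matrix is strictly lower triangular up to $O(y_0)$. The iteration is therefore a contraction in a weighted supremum norm, uniformly in $\kappa,l_0,\lambda$. Its fixed point satisfies (B4) and

$$y=\bar y\,[1+O(y_0)],\qquad x(0)=\bar x(0)+O(y_0^2).\tag{B6}$$

At fixed $l$, each iterate is continuous in $(\kappa,l_0,\lambda)$ in total variation, including at $l_0=\infty$. This follows by dominated convergence, because the tails in $L$ and $l$ are uniformly small. Since the iteration converges uniformly, the bare coupling $\alpha$ is continuous in these parameters.

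Define $\alpha_c$ as its value at $\kappa=0$, $l_0=\infty$. In family (I), Eqs. (B3) and (B6) give the first of Eqs. (5). In particular $\alpha_c=1+y_0+O(y_0^2)$, and this family covers $[\alpha_c,5/4]$.

### 3. The interval $l\ge l_0$

In families (II) and (III), continue the solution while $y<y_*$ and $|\xi|\le My^2$. We claim that $-2y\le x\le0$ and $|\zeta|\le C|x|$.

Under these bounds, (A7) gives $W=O(y^2)$. For $\delta_0$ and $y_*$ small, (B2) then gives $|r_{1,2,3}|\le y^2/10$. Hence $\dot x\le-0.9y^2$ and $|\dot\zeta|\le C|\dot x|$. On the boundary $x=-2y$ we have $\dot x+2\dot y>0$, which proves the claim. Also $\dot x\le-x^2/5$, so the continuation ends at finite $l$.

On the boundaries $\xi=\pm My^2$,

$$\partial_l(\pm\xi-My^2)\ge\big[M(1-2|\kappa|-Cy)-C\big]y^2>0$$

for large $M$, because $|\kappa|\le|\kappa_1|<1/2$. The parameter sets $A_\pm$ for which the trajectory exits through these boundaries before $y=y_*$ are therefore open and disjoint. They contain the edges $\lambda=\pm1$.

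Given $\alpha\in[\alpha_1,\alpha_c)$, join families (III) and (II) into one parameter rectangle. The bare coupling is below $\alpha$ on the edge $\kappa=\kappa_1$ and above it on an edge with large $l_0$. The function ${\rm dist}(\cdot,A_-)-{\rm dist}(\cdot,A_+)$ has opposite signs on the other two edges.

By the Poincaré-Miranda theorem, some point has bare coupling $\alpha$ and equal distances to $A_\pm$. It lies in neither set. Its trajectory satisfies (B4) until $y=y_*$, which defines $t_K$.

### 4. The tilted sides

With the same counterterms, we show for $|\theta|\le3\pi/4$ that

$$\|V_\theta\|\le Cy,\qquad y_\theta=e^{-i\kappa\theta}y+O(y^2),\qquad W_\theta=O(y^2).\tag{B7}$$

Suppose $\|V_\theta\|\le M_1y$ up to $l$, for all such $\theta$. Equation (A7) extends the solutions by one unit of $l$, with $\|V_\theta\|\le CM_1y$ and $W_\theta=O(y^2)$.

The solutions depend analytically on the initial $\delta$, and only through $\delta_0e^{-l-i\theta}$. The couplings therefore obey $\partial_\theta=i\partial_l$. Integrating (B1) in $\theta$ gives $y_\theta=e^{-i\kappa\theta}y$, $x_\theta=x$, $\zeta_\theta=\zeta$ and $\xi_\theta=0$, each up to $O(y^2)$. For $M_1$ large and $y_*$ small this restores $\|V_\theta\|\le M_1y$. Induction, starting from Lemma 1(d), proves (B7).

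## APPENDIX C: THE RELAXATION RATE

Fix $t$, and put $l=\ln(t/t_0)$, $Y=y(l)$ and $\tilde\alpha=\alpha_*+x(l)$. Equations (3) and their initial values follow from (B1)–(B4).

For complex $t'$ with $|t'-t|\le t/10$, the sides of the rectangle have lengths between $t/2$ and $t$, so the flow is complete at $a=t$. Their directions do not depend on $t'$. Hence neither do the bulk and one-corner vertices.

A *history* $\mathfrak h$ consists of the four bulk vertices for $0\le l'\le l$, together with the bare parameters of the four sides, which we assign to $l'=0$. We use the supremum norm. Equations (A6) define $Z$ for any small history, whether or not it solves (A5).

**Lemma 2.** *On a ball of histories whose radius is independent of $t$,*

$$Z(t')=z_1z_2z_3z_4\,e^{\Phi(t';\mathfrak h)},$$

*where the $z_j\ne0$ do not depend on $t'$, and $\Phi$ is bounded and analytic in $\mathfrak h$. If two histories agree for $l'>l-k$, their values of $\Phi$ differ by at most $Ce^{-\nu'k}$, with $\nu'=0.95\nu$.*

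*Proof.* Write $U_j=z_j(\mathbb 1+u_j)$, where $\mathbb 1$ is the source-free point rod and $z(u_j)=0$. Let $\mathcal BU=V\circ U+U\circ V$. In fixed units,

$$\dot z_j/z_j=\beta_j\equiv z\big(\mathcal B(\mathbb 1+u_j)\big),\qquad\dot u_j=(\mathcal B-\beta_j)(\mathbb 1+u_j).$$

The last expression has $z=0$. Lemma 1 therefore gives

$$\|u_j(l')\|\le Ce^{-\nu l'}+C\|\mathfrak h\|\int_0^{l'}e^{-\nu(l'-l'')}\big(1+\|u_j(l'')\|\big)^2dl''.$$

Thus $u_j$ is bounded and $\beta_j=O(\|\mathfrak h\|)$. For two histories that agree after $l-k$, apply the same estimate to the difference, starting there. By Gronwall's inequality the difference decays at the rate $\nu-C\|\mathfrak h\|>\nu'$.

For $|I|\ge2$, the vertex $u_I=U_I/\prod_{j\in I}z_j$ obeys a linear equation with coefficient $\mathcal B-\sum_{j\in I}\beta_j$. Its sources are products of normalized vertices with fewer corners. Lemma 1(c) and induction on $|I|$ show that $u_I$ is bounded and that differences decay at a rate above $\nu'$.

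Finally, $Z/\prod z_j$ is the sum of an initial term and the integral over $l'$ of

$$\sum_{|I|=4}{\rm Tr}\,u_I(l')\,\exp\Big(-\int_{l'}^l\sum_j\beta_j\Big).$$

The trace supplies a factor $e^{-(l-l')}$, and the initial term a factor $e^{-l}$. So $Z/\prod z_j$ is bounded, analytic, and has the stated memory bound. It equals $2$ at $\mathfrak h=0$, so we may take its logarithm on a smaller ball. ∎

### 1. Proof of Eq. (4)

Let $\mathfrak h^-$ be $\mathfrak h$ with the sign of all charged parts reversed on the forward branch. The $z_j$ cancel in $P(t')/P(t)$, and

$$\ln\frac{P(t')}{P(t)}=\Psi(\mathfrak h)\equiv\Phi(t';\mathfrak h^-)-\Phi(t';\mathfrak h)-\Phi(t;\mathfrak h^-)+\Phi(t;\mathfrak h).$$

The function $\Psi$ vanishes when the charged part of $\mathfrak h$ does, and it is even in that part because the gas is neutral. Its Taylor series therefore starts with a quadratic form $\Psi_2$ in the charged part alone.

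Let $\mathfrak h_k$ be $\mathfrak h$ set to zero for $l'\le l-k$, and write

$$\Psi(\mathfrak h)=\sum_{k\ge0}\big[\Psi(\mathfrak h_{k+1})-\Psi(\mathfrak h_k)\big].$$

By Lemma 2, the $k$th term is an analytic function of $\mathfrak h_{k+1}$ bounded by $Ce^{-\nu'k}$. By Cauchy's estimates, its quadratic part has norm $O(e^{-\nu'k})$ and its remainder is $O(e^{-\nu'k}\|\mathfrak h_{k+1}\|^3)$.

For the actual history, (B1), (B4) and (B7) give $\|\mathfrak h_{k+1}\|\le CYe^{\vartheta k}$, with $\vartheta=\max(\kappa,0)+O(y_*)$. Compare it with the linear history $\mathfrak h^{\rm lin}$, whose bulk vertices are $\frac12Ye^{\kappa(l-l'-i\theta)}\mathsf F$ and whose bare vertices are their values at $l'=0$. Since $\dot y+\kappa y=O(y^2)$, the charged parts differ by $O\big((1+k)Y^2e^{2\vartheta k}\big)$ on the last $k+1$ units. Because $3\vartheta<\nu'$, the sums over $k$ converge, and

$$\ln\frac{P(t')}{P(t)}=\Psi_2(\mathfrak h^{\rm lin})+O(Y^3).\tag{C1}$$

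Now $\mathfrak h^{\rm lin}$ is the first-order history of the model (1) with coupling $\alpha_*$, no counterterms, and tunneling $\Delta'=\omega_cY(\omega_ct)^\kappa$. Hence $\Psi_2(\mathfrak h^{\rm lin})$ is the second-order term of $\ln[P(t')/P(t)]$ in that model. Both this term and the left side of (C1) are analytic in $t'$. Cauchy's estimate for the derivative at $t'=t$, together with the $n=2$ term of (A1), gives, for $\omega_c=1$,

$$\gamma(t)=\Delta'^2\,{\rm Re}\int_0^t\frac{e^{2i\alpha_*(1-\mu)(\arctan t-\arctan s)}}{[1+i(t-s)]^{2\alpha_*}}\,ds+O(Y^3/t).$$

Without the phase factor, the real part of the integral is

$$\frac{{\rm Im}\,(1+it)^{1-2\alpha_*}}{1-2\alpha_*}=\frac{\cos\pi\alpha_*}{1-2\alpha_*}\,t^{1-2\alpha_*}\,[1+O(1/t)].$$

The phase is $O\big((t-s)/[t(1+s)]\big)$. Its relative effect is $O\big((t^{-1}+t^{2\alpha_*-3})\ln t\big)=O(t^{-1/3})$. Since $\tilde\alpha-\alpha_*=O(Y)$, Eq. (4) follows. The Dyson series gives $P(t_0)=1+O(y_0^2)$, and $P$ does not vanish by Lemma 2. So $P>0$.

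### 2. Proof of parts (i) and (ii)

Part (i) was proved in Appendix B 3. In family (I), $1/\bar y$ solves $(1/\bar y)''=\kappa^2/\bar y$. Together with (B6) this gives $Y=\bar Y[1+O(y_0)]$. Since

$$\int_\ell^\infty\bar Y^2\,d\ell'=\sqrt{\kappa^2+\bar Y^2}-\kappa,$$

integration of Eq. (4) gives Eq. (6). Integrating from $t_0$ and using $\kappa\int\bar Y^2=O(y_0^2)$ gives the value of $P(\infty)$ in Eq. (5).

For $\kappa>0$, both $x$ and $r_1/y$ are integrable. Then $ye^{\kappa l}$ has a positive limit, and Eq. (4) gives the second line of Eq. (7).

For $\kappa=0$ and large $l$, both $x$ and $y$ are positive and of order $1/l$. By (B1), $\partial_l(x^2-y^2)=O(y^4)$, so $x=y+O(y^2)$. Therefore $\partial_l(1/y)=1+O(y)$ and $1/y=l+O(\ln l)$. Equation (4) now gives $t\gamma=\ell^{-2}+O(\ell^{-3}\ln\ell)$, and integration gives the first line of Eq. (7).

By Eq. (7), $\kappa$ is determined by $P(t)$, so the continuous map $\kappa\mapsto\alpha$ is injective. By Eq. (5) it is increasing. Its inverse is the function $\kappa(\alpha)$ of the theorem. ∎
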